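# Social contact processes with concurrent partnerships

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an SIS infection among $N$ individuals who form and dissolve partnerships at random, and who may hold several at once, up to a bounded personal capacity. The network may have a giant component and may change arbitrarily slowly, and the usual mean-field equations do not close. We show that, for all capacities and partnership rates, the phase transition is still governed by a basic reproduction number $R_0$. If $R_0<1$ the infection is gone after time $O(\log N)$. If $R_0>1$ it stays near a unique endemic level for an exponentially long time, and this level vanishes linearly at the threshold. In a window of width $N^{-1/2}$ around the threshold, the number of infectious individuals converges to a logistic Feller diffusion, and the extinction time divided by $\sqrt N$ converges in law. We also determine explicitly which networks can sustain an infection. The main step is to show that the infection, stopped whenever an individual becomes single, remains strictly subcritical at the threshold.

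## 1. Introduction

In the contact process, each site of a graph is healthy or infectious. An infectious site recovers at rate 1 and infects each neighbour at rate $\lambda$. On many large finite graphs, a critical value of $\lambda$ separates extinction in logarithmic time from survival for an exponentially long time. See [12] for background and [8, 15] for random regular graphs.

When edges represent sexual or other close contacts, they appear and disappear while the infection spreads. Foxall, Edwards and van den Driessche [7] called such models *social contact processes* and solved the monogamous case, the *partner model*. They identified $R_0$, proved fast extinction for $R_0<1$ and metastability for $R_0>1$, and found that the endemic level has critical exponent 1. At $R_0=1$, Foxall [6] showed that the extinction time has order $\sqrt N$, and Basak, Durrett and Foxall [2] obtained a diffusion limit. All three papers use the fact that a monogamous population consists of singles and pairs, so that five counts form a Markov chain.

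Monogamy excludes *concurrency*, whose role in sexually transmitted epidemics has long been debated [13]. A standard model of concurrency gives each individual a number of binding sites, which pair up and separate at random [10, 11]. Components can then be arbitrarily large. The equations for pairs involve triples, those for triples involve larger groups, and so on [11, Section 4]. Reinfection also spoils the usual branching approximation. SIS infections on networks of this kind have therefore been studied through approximate closures and simulation, as in [17].

The closest rigorous results concern a random regular graph whose edges are switched at random. Da Silva, Oliveira and Valesin [3] proved exponential survival above the critical value of a limiting "herds process". Schapira and Valesin [16] proved logarithmic extinction below it. These results locate the transition. They do not give the endemic level, its exponent, or the behaviour at the critical value.

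Here, we answer all of these questions for the binding-site model, with an arbitrary bounded distribution of capacities. No parameter is assumed to be small or large.

## 2. Statement of main results

Fix a probability vector $(p_k)$ on $\{1,\dots,D\}$, and consider only those $k$ with $p_k>0$. Of the $N$ individuals, $p_kN+O(1)$ have *capacity* $k$, meaning that they own $k$ *slots*. A *network* $G$ is a partial matching of the slots. Matched pairs are *links* and unmatched slots are *free*. Loops and multiple links are allowed. An individual is *single* if all its slots are free. A *configuration* is a pair $\omega=(G,V)$, where $V$ is the set of infectious individuals.

Given $\lambda,r_+,r_->0$, place independent Poisson processes as follows:

- recovery marks at each individual, at rate 1;
- link attempts on each pair of slots, at rate $r_+/N$, which succeed if both slots are free;
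- breakups on each link, at rate $r_-$;
- arrows on each link, at rate $\lambda$ in each direction.

An *infection path* moves forward in time, avoids recovery marks and may jump along arrows. The set $V_t$ consists of the individuals reached at time $t$ by paths from $V_0$. We call this the *finite model*. For $p_1=1$ it is the partner model.

The process is additive in $V_0$ and monotone in $\lambda$. The network is reversible for the law $\pi$ that gives weight $r_+/(r_-N)$ to each link. So if $G_0\sim\pi$, reversing time and arrows preserves the law of the construction. We refer to this as *duality*.

Let $\mu=\sum kp_k$ and $p_k^*=kp_k/\mu$. The equilibrium proportion $y^*\in(0,1)$ of free slots solves $r_+\mu (y^*)^2=r_-(1-y^*)$. Put
$$\rho=r_+\mu y^*,\qquad q=1-y^*=\rho/(\rho+r_-).$$

A newly acquired partner is described by a random tree $\mathcal T$. Its root has capacity with law $p^*$ and has a distinguished free slot, the *root slot*. Each other slot of the root is, independently with probability $q$, linked to the root slot of an independent copy of $\mathcal T$. A typical individual is described by the tree $\mathcal T_0$, in which the root has capacity with law $p$ and all its slots are treated in this way.

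The *limiting process* can start from any countable network with a finite infectious set. Recoveries, arrows and breakups are as above. Each free slot, at rate $\rho$, links to the root slot of a new healthy copy of $\mathcal T$, and no other links form. Let
$$\theta(\lambda)=\mathbb P(\text{the limiting process on }\mathcal T_0\text{, with only the root infectious, survives forever}).$$

As in [7], we count infectious singles. In the *stopped process*, each individual $x$ of the limiting process is removed at the first time $\iota_x$ at which it is single. If it is infectious at that time, we say that it is *retired*.

Start from an infectious single of capacity $k$. If it recovers before forming a link, it has no offspring. Otherwise, run the stopped process from the time of its first link, and call the retired individuals its *offspring*. It may be one of its own offspring. Let $K_{kl}$ be the expected number of offspring of capacity $l$, and define
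$$R_0=\text{spectral radius of }K,\qquad \lambda_c=\sup\{\lambda:R_0\le1\},$$
with $R_0=\infty$ if some entry of $K$ is infinite. For $p_1=1$ this is the reproduction number of [7].

The first result describes the transition. Let $\xi_k-1$ have the Binomial$(k-1,q)$ law.

**Theorem 2.1.** *We have $\theta(\lambda)>0\iff R_0>1\iff\lambda>\lambda_c$. The critical value is positive, and it is finite if and only if*
$$\sum_kp_k^*\Big[\rho k(1-q)^{1-k}+\sum_{d=1}^k\frac{\mathbb P(\xi_k\ge d)^2}{\mathbb P(\xi_k=d)}\Big]>2.\tag{2.1}$$
*In that case $R_0$ is analytic near $\lambda_c$, with $R_0(\lambda_c)=1$ and $R_0'(\lambda_c)>0$. Moreover $\theta(\lambda)\sim C(\lambda-\lambda_c)$ as $\lambda\downarrow\lambda_c$, for some $C>0$.*

For example, fix $r_-$ and choose $r_+$ so that the mean number of partners is $\bar d<1$. Under monogamy, (2.1) reads $r_-\bar d>1-\bar d$. If everyone has capacity 2, it reads $r_-\bar d>(1-\bar d)^2-\bar d^{\,3}/8$. This is strictly weaker, and it holds for every $r_-$ once $\bar d\ge3-\sqrt5$. Thus concurrency alone, with the same number and duration of partnerships, can make an endemic state possible.

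The second result concerns the finite model. An event holds *with high probability* (w.h.p.) if its probability is at least $1-e^{-\gamma N}$ for some $\gamma>0$ and all large $N$.

**Theorem 2.2.** *Fix $\lambda,r_+,r_-$ and $\varepsilon>0$. There are $C,T,\gamma>0$ such that the following hold, uniformly over initial configurations.*

(a) *If $R_0\le1$, then w.h.p. $|V_t|\le\varepsilon N$ for all $t\in[T,e^{\gamma N}]$.*

(b) *If $R_0<1$, then $V_{C\log N}=\emptyset$ with probability tending to 1.*

(c) *If $R_0>1$ and $|V_0|\ge\varepsilon N$, then w.h.p. $\big||V_t|/N-\theta\big|\le\varepsilon$ for all $t\in[T,e^{\gamma N}]$.*

(d) *If $R_0>1$ and $V_0\neq\emptyset$, then with probability tending to 1, either $V_{C\log N}=\emptyset$, or $V_t\ne\emptyset$ and $\big||V_t|/N-\theta\big|\le\varepsilon$ for all $t\in[C\log N,e^{\gamma N}]$. The probability of the second alternative is bounded away from 0. It tends to $\theta$ if $G_0\sim\pi$ and $V_0$ is one uniformly chosen individual.*

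The third result describes the critical window. Let $\tau_N$ be the extinction time.

**Theorem 2.3.** *Suppose $\lambda_c<\infty$. There are constants $\alpha,\beta,\sigma>0$, and a function $h(\omega)$ lying between two positive multiples of $|V|$, with the following property. Let $\lambda=\lambda_c+aN^{-1/2}$ with $a\in\mathbb R$, let $G_0\sim\pi$, and put $X^N_t=N^{-1/2}h(\omega_{t\sqrt N})$. Suppose $X_0^N\to x\in[0,\infty]$ in probability. Then $X^N$ converges in law, locally uniformly in $t>0$, to the solution of*
$$dX_t=(a\alpha X_t-\beta X_t^2)\,dt+\sigma\sqrt{X_t}\,dB_t,\qquad X_0=x.\tag{2.2}$$
*For each $t>0$, $N^{-1/2}|V_{t\sqrt N}|-X_t^N\to0$ in probability. Finally, $\tau_N/\sqrt N$ converges in law to the time at which $X$ hits 0.*

The case $x=\infty$ includes a fully infectious population. For (2.2), infinity is an entrance boundary and 0 is reached in finite time [9].

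The proofs rest on one observation. Every infectious individual has a fixed chance of being retired, so $R_0<\infty$ forces the stopped process to be exponentially subcritical. This yields Lyapunov functions that depend only very weakly on distant parts of the network, and these replace the mean-field equations.

Several ideas come from earlier work. That a fixed fraction of infectious sites can start afresh was used on trees in [14]. Branching descriptions of infections on dynamic graphs appear in [3, 5, 16]. In the critical window we follow the plan of [2], which is to track a harmonic function and average out the fluctuations of the network.

Section 3 treats the network, and Section 4 introduces the functions we use. Theorem 2.1 is proved in Section 5. Section 6 compares the finite and limiting processes. Theorem 2.2 is proved in Sections 7, 8.1 and 8.2, and Theorem 2.3 in Section 8.3.

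## 3. Partnership dynamics

Below, $c$ and $C$ are positive constants that do not depend on $N$ or on the configuration. A function is *$b$-Lipschitz* if it changes by at most $b$ when one link is added or removed, or one infection state is changed.

Transitions of the finite model occur at total rate at most $CN$. So if $M$ is a compensated sum of jumps, of size at most $b_s\le C$ at time $s$, the exponential supermartingale gives
$$\mathbb Ee^{\kappa M_t}\le\exp\Big(CN\kappa^2\int_0^tb_s^2\,ds\Big),\qquad|\kappa|\le1.\tag{3.1}$$
Also, w.h.p. at most $\varepsilon N$ transitions occur in a given interval of small fixed length. Hence a bound on a $C$-Lipschitz function that holds w.h.p. at each time, uniformly, holds w.h.p. throughout a period $e^{\gamma N}$, up to an error $C\varepsilon N$. We call this the *grid argument*.

**Lemma 3.1.** *Let $\psi$ be a 1-Lipschitz function of the network.*

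(a) *The function $G\mapsto\mathbb E_G\psi(G_t)$ is $Ce^{-ct}$-Lipschitz.*

(b) *For $|\kappa|\le1$, $\mathbb E\exp\{\kappa(\psi(G_t)-\mathbb E\psi(G_t))\}\le e^{CN\kappa^2}$, both from any fixed network and under $\pi$.*

(c) *Under $\pi$, $|\mathrm{Cov}(\psi(G_0),\psi(G_t))|\le CNe^{-ct}$.*

(d) *For $\varepsilon>0$ there are $T,\gamma>0$ such that, from any network, w.h.p. $|\psi(G_t)-\pi\psi|\le\varepsilon N$ for all $t\in[T,e^{\gamma N}]$.*

*Proof.* Let $G'$ be $G$ with an extra link $ij$, and run both with the same marks. They coalesce if $ij$ breaks in $G'$ or forms in $G$. The only other way for their difference to change is that one of the two slots, say $i$, links in $G$ to a third slot $l$. Then $G'$ is the image of $G$ under the transposition of $j$ and $l$.

The network dynamics is invariant under permutations of slots, so from then on we let $G'_t$ be the image of $G_t$. The two networks differ in at most four links, and they coincide once $j$ and $l$ are both free. In either stage, coalescence has probability at least $c$ in each unit of time. This proves (a).

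Part (b) is (3.1) for the martingale $s\mapsto\mathbb E[\psi(G_t)\mid G_s]$, with $t\to\infty$ for the statement under $\pi$. It gives $\mathrm{Var}_\pi\psi\le CN$, so (c) follows from (a) and Cauchy–Schwarz. By (a), $|\mathbb E_G\psi(G_t)-\pi\psi|\le CNe^{-ct}$. Part (d) now follows from (b) and the grid argument. ∎

The *$n$-ball* $\omega_x^n$ is the configuration induced on the individuals within distance $n$ of $x$. The $n$-ball about a free slot is the ball about its owner, with that slot marked. We consider balls up to isomorphism.

**Lemma 3.2.** *Under $\pi$, the $n$-ball about a uniform individual is within total variation distance $C^{n+1}/N$ of that of $\mathcal T_0$. If $\psi$ is a function of the $n$-ball about a free slot and $|\psi|\le1$, then*
$$\Big|\mathbb E_\pi\frac{r_+}N\sum_{j\text{ free}}\psi(G,j)-\rho\,\mathbb E\psi(\mathcal T)\Big|\le C^{n+1}/N.$$

*Proof.* Explore the ball one slot at a time. Once $s$ slots have been revealed as free or as matched to each other, the remaining $m=\mu N+O(1)-s$ slots follow the same model. Their number $Y$ of free slots satisfies
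$$(r_+/N)\,\mathbb EY(Y-1)=r_-(m-\mathbb EY)$$
by stationarity, and $\mathrm{Var}\,Y\le CN$ by Lemma 3.1.

For $s\le\mu N/2$, the next slot is therefore free with probability $y^*+O((1+s)/N)$. Otherwise it is matched to a uniform remaining slot. With an error of the same order, that slot belongs to a new individual whose capacity has law $p^*$. At most $C^{n+1}$ slots are explored, and summing the errors gives both claims. ∎

## 4. The limiting process

In the limiting process, the slots of an individual are independent two-state chains, with stationary probability $q$ of being linked. It follows by induction on the depth that $\mathcal T$ is *stationary*: if its root slot is ignored, the component of the root is a copy of $\mathcal T$ at every time. Also, $|V_t|$ is dominated by a Yule process of rate $D\lambda$.

Call a sequence $(\varepsilon_n)$ *rapid* if $C^n\varepsilon_n\to0$ for every $C$. This property survives taking roots or tail sums, multiplying by $C^n$, and halving the index. We write $\varepsilon_n$ for a positive decreasing rapid sequence that may change from line to line.

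**Definition 4.1.** A function $F(\omega)=\sum_x\varphi(\omega,x)$ is *admissible* if $\varphi$ is invariant under isomorphism, vanishes when $V=\emptyset$, and satisfies
$$|\varphi|\le\varepsilon_0,\qquad|\varphi(\omega,x)-\varphi(\omega^n_x,x)|\le\varepsilon_n$$
for a rapid sequence, called its *modulus*. It has *finite range* if $\varphi$ depends only on a ball of fixed radius.

An admissible function is additive over components. Since $|\varphi(\omega,x)|\le\varepsilon_{d(x,V)}$ and degrees are bounded, we have $|F|\le C|V|$. Moreover, $F$ is within $\varepsilon_n|V|$ of the finite-range function $\sum_x\varphi(\omega_x^n,x)$.

**Lemma 4.1.** *Let $F$ be admissible. Changing one link or one infection state changes $F$ by at most $C$. This change is altered by at most $\varepsilon_n$ if we first discard everyone at distance more than $n$ from the individuals involved. In particular, changing a link at distance $d$ from $V$ changes $F$ by at most $\varepsilon_d$.*

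*Proof.* The term of an individual at distance $l\geq1$ from the change moves by at most $2\varepsilon_{l-1}$, and there are at most $C^{l+1}$ such individuals. This gives the first claim. It also shows that the terms with $l>n/2$ contribute a rapid amount, with or without discarding. For $l\le n/2$, discarding does not affect the $\lfloor n/2\rfloor$-ball, so it alters each term by at most $4\varepsilon_{\lfloor n/2\rfloor}$. For the last claim take $n<d$, so that only healthy individuals remain. ∎

Attaching a tree is the addition of a link to the disjoint union of $\omega$ and the tree, so the lemma covers it. Define
$$LF=\sum\text{rate}\times(\text{change in }F),\qquad\Gamma F=\sum\text{rate}\times(\text{change in }F)^2,$$
summing over transitions of the limiting process. Define $L_NF$ and $\Gamma_NF$ likewise for the finite model.

By Lemma 4.1, all four sums converge absolutely and are $O(|V|)$, and $LF$ and $\Gamma F$ are admissible. The process $F(\omega_t)-\int_0^tLF\,ds$ is a martingale, namely the compensated sum of the jumps of $F$. This is clear for finite range and follows in general by approximation.

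The next construction will be used twice. Run the limiting process from $\omega$, and call the individuals and links of $\omega$ *old*. The *family* of an old individual $x$ consists of $x$ and everything later attached to it, directly or indirectly, through new links. Different families meet only along old links. Let $\mathcal O$ be the σ-field generated by the lifetimes of the old links and the arrows on them.

A *route* is a self-avoiding sequence of old links, crossed in order by arrows at increasing times. The expected number of routes of length $n$ ending at $x$ is at most
$$D^n\int_{0<t_1<\dots<t_n}\lambda^ne^{-r_-(t_1+\dots+t_n)}\,dt=\frac{(D\lambda/r_-)^n}{n!},\tag{4.1}$$
which is rapid.

Suppose no route of length $n$ ends at $x$. By loop erasure, an infection path ending in the family of $x$ visits only families of individuals within distance $n-1$ of $x$. So the history of this family is the same as in the process started from $\omega_x^n$ with the same marks. This also holds for the stopped process.

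Write $P_t$ for the semigroup of the limiting process.

**Lemma 4.2.** *If $F$ has finite range, then $P_tF$ is admissible, with a modulus that is uniform over bounded $t$.*

*Proof.* Let $F$ have range $n_0$. Let $Y_x$ be the sum of $\varphi(\omega_t,z)$ over the family of $x$, so that $P_tF=\sum_x\mathbb EY_x$. The variable $Y_x$ depends only on the families of old individuals within distance $n_0$ of $x$. It is bounded by a constant times their number of infectious members.

Holding these old individuals infectious and comparing with a Yule process gives $\mathbb E[|Y_x|\mid\mathcal O]\le Ce^{Ct}$. Replacing $\omega$ by $\omega_x^{n+n_0}$ changes $Y_x$ only if a route of length $n$ ends within distance $n_0$ of $x$. Now use (4.1). ∎

In particular, $\partial_tP_tF=LP_tF$ for such $F$.

## 5. Survival analysis

Let $V_t^\dagger$ be the infectious set of the stopped process, let $W$ be the number of retired individuals, and let $Z=\int_0^\infty|V_t^\dagger|\,dt$.

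An infection path can reach $x$ after time $\iota_x$ only by passing through $(x,\iota_x)$. So the stopped process is obtained by forbidding paths through these points, and it is additive in $V$ and monotone in $\lambda$. After their retirement, retired individuals start independent copies of the limiting process.

All entries of $K$ are positive. When they are finite, let $u$ and $v$ be positive left and right eigenvectors for $R_0$. Writing $k(x)$ for the capacity of $x$, define
$$h(\omega)=\mathbb E_\omega\sum_{x\text{ retired}}v_{k(x)},\qquad g(\omega)=\mathbb E_\omega Z.$$
Both functions are subadditive in $V$. The next lemma is the key step.

**Lemma 5.1.** *If $R_0<\infty$, then $g$ and $h$ are admissible.*

*Proof.* Consider the stopped process on a copy of $\mathcal T$ with infectious root. Let the root slot be occupied by a dummy link, which carries no arrows and breaks at rate $r_-$. Put $\chi=\mathbb E(W+Z)$ for this process. We first show that $\chi<\infty$.

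With positive probability, an infectious single forms a link and sends an arrow along it before it recovers or the link breaks. At that moment the network behind the link is a copy of $\mathcal T$, by stationarity. Everyone retired through paths that start with this arrow and never recross the link is an offspring. Hence $c\,\mathbb EW\le\sum_lK_{kl}<\infty$.

Next, a member of $V_t^\dagger$ is retired during $[t,t+1]$ with conditional probability at least $c$. Indeed, it suffices that its links break, that it forms no new ones, and that it has no recovery mark. Integrating over $t$ gives $c\,\mathbb EZ\le\mathbb EW$. So $\chi<\infty$.

Now start from any $\omega$. Let $Y_x$ be the contribution of the family of $x$ to $W+Z$, and let $\ell_x$ be the longest lifetime of an old link at $x$, or 0 if there is none. A path ending in this family, other than at $x$, leaves $x$ for the last time along a new link $e$ at some time $t<\iota_x$. Therefore
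$$Y_x\le1+\iota_x+\sum_{(e,t)}Y(e,t).$$
Here the sum is over arrows from $x$ on new links before $\iota_x$, and $Y(e,t)$ is the contribution of paths that start with that arrow and stay behind $e$.

Condition on $\mathcal O$ and on the history of the slots of $x$ up to time $t$. The network behind $e$ is then a copy of $\mathcal T$, and the remaining lifetime of $e$ is exponential. So $Y(e,t)$ has conditional mean $\chi$. It does not depend on the arrows on $e$, and such arrows leave $x$ at total rate at most $D\lambda$. Since $\mathbb E[\iota_x\mid\mathcal O]\le\ell_x+C$, we get
$$\mathbb E[Y_x\mid\mathcal O]\le C(1+\ell_x).$$

Write $g$ and $h$ as sums over old $x$ of the expected contributions of their families. These terms are bounded, and they vanish when $V=\emptyset$. Replacing $\omega$ by $\omega^n_x$ changes the term of $x$ by at most
$$C\,\mathbb E[1+\ell_x;\ \text{a route of length $n$ ends at }x].$$
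This is rapid, by (4.1) and Cauchy–Schwarz. ∎

**Lemma 5.2.** *If $R_0(\lambda)<\infty$, there is $\varepsilon>0$ such that, for all transmission rates within $\varepsilon$ of $\lambda$,*
$$\mathbb E_\omega e^{\varepsilon(W+Z)}\le e^{C|V|},\qquad\mathbb E_\omega|V_t^\dagger|\le Ce^{-ct}|V|.$$

*Proof.* Take $g$ at the rate $\lambda$. By the Markov property, $g$ has drift $-|V^\dagger|$ along the stopped process. Its jumps are bounded, so at nearby rates its drift is at most $-|V^\dagger|/2$. Since $c|V^\dagger|\le g\le C|V^\dagger|$ along the stopped process, the second bound follows.

Since $\Gamma g\le C|V|$, for small $\varepsilon$ the process
$$\exp\Big(\varepsilon g+\frac\varepsilon4\int_0^t|V_s^\dagger|\,ds\Big)$$
is a supermartingale. This bounds an exponential moment of $Z$.

A counting process $n$ with compensator $A$ satisfies $\mathbb Ee^{\kappa n}\le(\mathbb Ee^{(e^{2\kappa}-1)A})^{1/2}$. Apply this to the number of breakups involving an infectious individual, whose compensator is at most $Dr_-Z$. Each of these retires at most two individuals, which gives the bound for $W$. ∎

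The same argument bounds the number of recoveries, and hence the number of infection events.

**Proposition 5.1.** *The set where $R_0<\infty$ is an interval $(0,\lambda^\dagger)$. On it, $K$ and $R_0$ are analytic and have positive derivatives. If $\lambda^\dagger<\infty$, then $R_0\to\infty$ as $\lambda\uparrow\lambda^\dagger$. Moreover, $\theta>0$ if and only if $R_0>1$.*

*Proof.* If $\lambda<1/D$, comparison with a branching process gives $\mathbb EZ<\infty$, so $R_0<\infty$. The set is an interval by monotonicity, and it is open by Lemma 5.2. Each path uses finitely many arrows, so $K$ is left-continuous by monotone convergence. Thus some entry diverges at a finite $\lambda^\dagger$, and so does $R_0$.

Let $n$ be the number of infection events in the stopped process. Let $S\le DZ$ be the time integral of the number of links between infectious and healthy individuals. The likelihood ratio for the rate $\lambda'$ against $\lambda$ is $(\lambda'/\lambda)^ne^{-(\lambda'-\lambda)S}$. By Lemma 5.2, all moments of the offspring numbers are therefore analytic. So is the simple eigenvalue $R_0$.

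Now raise $\lambda$ by $\varepsilon$, by adding arrows. With probability at least $c\varepsilon$, the initial single links to a lone individual of capacity $l$, the only arrow on the link is an added one, and this partner is infected and then retired. Hence $K_{kl}'>0$, and so $R_0'>0$.

For $\lambda<\lambda^\dagger$, each stopped process ends in finite time. The infection therefore survives exactly when the multitype Galton–Watson process of retired individuals does. This has positive probability if and only if $R_0>1$. For $\lambda\ge\lambda^\dagger$, use monotonicity. ∎

Since $\theta=0$ for $\lambda<1/D$, we have $\lambda_c\ge1/D$. If $\lambda_c<\infty$, then $\lambda_c<\lambda^\dagger$ and $R_0(\lambda_c)=1$. The next two propositions complete the proof of Theorem 2.1.

**Proposition 5.2.** *We have $\lambda_c<\infty$ if and only if (2.1) holds.*

*Proof.* Start the stopped process just after a single of capacity $k$ has formed a link. Let $\mathcal U$ be the smallest set that contains this individual and, with each member $x$, all individuals in trees attached to $x$ before $\iota_x$. Only members of $\mathcal U$ can be retired.

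Conversely, fix the network history, the recovery marks and a member of $\mathcal U$. This member and its finitely many ancestors each have a partner at all times between their arrival and their removal. As $\lambda\to\infty$, with probability tending to 1, each link along the ancestral line is crossed just after it appears. Likewise, each of the finitely many relevant recovery marks is bridged by an arrow to a partner and an arrow back. So the member is retired with probability tending to 1. By monotone convergence, $\lim_{\lambda\to\infty}K$ is found by counting $\mathcal U$.

Let $b_d$ be the mean number of breakups needed for an individual of capacity $k$ to go from $d$ partners to $d-1$. Then $b_k=1$ and
$$b_d=1+\frac{\rho(k-d)}{r_-d}\,b_{d+1},\qquad\text{so}\qquad b_d=\frac{\mathbb P(\xi_k\ge d)}{\mathbb P(\xi_k=d)}.$$
The initial individual therefore has $b_1=(1-q)^{1-k}$ children in $\mathcal U$ on average.

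Every other member arrives with a capacity $l$ of law $p^*$ and with $\xi_l$ partners, independently of what brought it into $\mathcal U$. Its number of children is its number of breakups minus one. The mean of this number is
$$m=\sum_lp_l^*\sum_{d=1}^l\frac{\mathbb P(\xi_l\ge d)^2}{\mathbb P(\xi_l=d)}-1.$$
If $m\ge1$, then $R_0\to\infty$ and (2.1) holds. If $m<1$, put $a_k=\rho k/(1+\rho k)$. Then
$$\lim_{\lambda\to\infty}K_{kl}=a_k\Big(\delta_{kl}+\frac{(1-q)^{1-k}p_l^*}{1-m}\Big).$$
This is a diagonal matrix plus a matrix of rank one. Its spectral radius exceeds 1 exactly when
$$\sum_kp_k^*\frac{a_k}{1-a_k}(1-q)^{1-k}>1-m,$$
which is (2.1). ∎

**Proposition 5.3.** *If $\lambda_c<\infty$, then $\theta(\lambda)\sim C(\lambda-\lambda_c)$ as $\lambda\downarrow\lambda_c$, with $C>0$.*

*Proof.* Let $s_k$ be the survival probability from an infectious single of capacity $k$, and let $W_l$ count its offspring of capacity $l$. Then $s_k=1-\mathbb E\prod_l(1-s_l)^{W_l}$. At $\lambda_c$ the only solution is 0, so $s\to0$ as $\lambda\downarrow\lambda_c$. By Lemma 5.2,
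$$s=Ks-Q(s)+O(|s|^3),$$
where $Q_k(s)$ is the expected sum of $s_ls_{l'}$ over unordered pairs of offspring, with capacities $l$ and $l'$.

Hence $s=t(v+o(1))$ for a scalar $t\to0$, with $v$ taken at $\lambda_c$. Multiplying by the left eigenvector of $K(\lambda)$ gives
$$t\sim(R_0-1)\,\frac{u\cdot v}{u\cdot Q(v)},$$
and the denominator is positive. Running the stopped process from $\mathcal T_0$ gives $\theta=\sum_l\mathbb E[W_l]\,s_l+O(|s|^2)$, where $W_l$ now refers to that process. The result follows from $R_0'(\lambda_c)>0$. ∎

We now prepare the functions needed for the finite model. Suppose $R_0<\infty$, and let $\mathcal S$ be the set of infectious singles. If $\mathcal S=\emptyset$, the Markov property gives $Lh=0$ and $Lg=-|V|$. At an infectious single, we can compute directly from the definition of $K$. Adding over components gives
$$Lh=(R_0-1)\sum_{x\in\mathcal S}(1+\rho k(x))\,v_{k(x)},\qquad-|V|\le Lg\le-|V|+C|\mathcal S|.\tag{5.1}$$

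With probability at least $c$, a given individual becomes single before any arrow or recovery mark reaches it. On that event it is retired if and only if it starts infectious. Hence
$$c\le h(G,V\cup\{x\})-h(G,V)\le C\qquad(x\notin V).\tag{5.2}$$

**Lemma 5.3.** *If $R_0\ne1$, there is an admissible $f$ with $c|V|\le f\le C|V|$ such that:*

- *if $R_0<1$, then $f$ is subadditive in $V$ and $Lf\le-c|V|$;*
- *if $R_0>1$, then $Lf\ge c|V|$.*

*Proof.* If $R_0<1$, take $f=h+\varepsilon g$ with $\varepsilon$ small, and use (5.1).

If $R_0>1$, choose $\lambda'\le\lambda$ with $1<R_0(\lambda')<\infty$, and take $f=h-\varepsilon g$ at the rate $\lambda'$. For small $\varepsilon$, (5.1) gives the drift bound at $\lambda'$. By (5.2), each added infectious individual increases $f$ by at least $c$. So raising the rate to $\lambda$ only increases $Lf$. ∎

**Lemma 5.4.** *If $R_0=1$, there is a linear functional $\nu$ on admissible functions such that*
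$$\sup_{\omega:\,V\ne\emptyset}\frac{|P_tF(\omega)-\nu(F)h(\omega)|}{|V|}\to0\qquad(t\to\infty).$$
*It is nonnegative on nonnegative functions. It is positive on $|V|$, on the number of links between infectious and healthy individuals, and on the number of infectious singles of any given capacity.*

*Proof.* Since $P_th=h$, we have $P_t|V|\le C|V|$. By approximation, we may therefore assume that $F$ has finite range.

Start from an infectious single of capacity $k$, and put $m_k(t)=\mathbb EF(\omega_t)$. Let $z_k(t)$ be the corresponding mean when offspring are removed as they are retired. Let $K_{kl}(ds)$ be the intensity measure of their retirement times. Then
$$m_k(t)=z_k(t)+\sum_l\int_0^tK_{kl}(ds)\,m_l(t-s).$$
The functions $z_k$ are continuous. By Lemma 5.2, both they and the densities of the measures $K_{kl}(ds)$ decay exponentially.

The Markov renewal theorem [1, Section VII.4] applies to such an equation when the matrix of total masses is irreducible with spectral radius 1. It gives $m_k(t)\to\nu(F)v_k$, where
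$$\nu(F)=\frac{\sum_lu_l\int_0^\infty z_l(t)\,dt}{\sum_{j,l}u_jv_l\int_0^\infty s\,K_{jl}(ds)}.$$
The positivity claims follow from this formula.

From a general $\omega$, the value $P_tF$ is the contribution of the stopped process plus $\mathbb E\sum m_{k(x)}(t-\iota_x)$, summed over individuals retired by time $t$. By Lemma 5.2, the stopped process and the individuals retired after $t/2$ contribute $O(e^{-ct}|V|)$. The others contribute $\nu(F)h(\omega)+o(1)|V|$. ∎

At $\lambda_c$ we scale $v$ so that $\nu(|V|)=1$. This fixes the function $h$ of Theorem 2.3.

## 6. Approximation by the limiting process

An admissible $F$ can be evaluated on configurations of the finite model. The generators $L_N$ and $L$ then differ only in how links form. We now compute this difference.

Let $\eta$ denote a configuration with a marked free slot. Write $\eta^n$ for its $n$-ball and $\eta^\circ$ for its healthy version. Let $\eta\bowtie\eta'$ be the disjoint union of $\eta$ and $\eta'$ with their marked slots linked. Define
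$$J(\eta,\eta')=F(\eta\bowtie\eta')-F(\eta)-F(\eta'),$$
$$B(\eta,\eta')=J(\eta,\eta')-J(\eta,\eta'^\circ)-J(\eta^\circ,\eta')=F(\eta\bowtie\eta')-F(\eta\bowtie\eta'^\circ)-F(\eta^\circ\bowtie\eta'),$$
$$\zeta(G,\eta)=\frac{r_+}N\sum_{j\text{ free}}J(\eta,(G,j))-\rho\,\mathbb EJ(\eta,\mathcal T).$$
In the last line $(G,j)$ is healthy. The term $\zeta$ measures fluctuations of the network, and $B$ measures collisions between infections.

By Lemma 4.1, truncating either argument to its $n$-ball changes $J$ and $B$ by at most $\varepsilon_n$. Also, $B$ vanishes if either argument is healthy, and $B\le0$ if $F$ is subadditive in $V$.

Put $\zeta_n(G,\eta)=\zeta(G,\eta^n)-\zeta(G,\eta^{n-1})$, omitting the second term for $n=0$. This depends only on $H=\eta^n$, and it vanishes if $H$ is healthy. For each $n$-ball $H$ containing an infectious individual, let $A_{n,H}(\omega)$ count the free slots whose $n$-ball is $H$. These counts are admissible, and $\sum_HA_{n,H}\le(D+1)^{n+1}|V|$. Finally, set
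$$\Delta_n(G)=\max_H|\zeta_n(G,H)|,\qquad\Delta=\sum_{n\geq 0}(D+1)^{n+1}\Delta_n.$$

**Proposition 6.1.** *Write $\eta_i=(\omega,i)$. For every configuration of the finite model,*
$$L_NF-LF=\sum_{n,H}A_{n,H}\,\zeta_n(G,H)+\frac{r_+}{2N}\sum_{i,j\text{ free}}B(\eta_i,\eta_j)+O(|V|/N).\tag{6.1}$$
*Each function $N\zeta_n(\cdot,H)$ is $\varepsilon_n$-Lipschitz and has $\pi$-mean at most $\varepsilon_n$ in absolute value. Moreover,*
$$\|\Delta_n\|_{L^2(\pi)}\le\varepsilon_nN^{-1/2},\qquad\|\Delta\|_{L^2(\pi)}\le CN^{-1/2},\tag{6.2}$$
*and $N\Delta$ is $C$-Lipschitz. Consequently,*
$$|L_NF-LF|\le C|V|(\Delta+|V|/N).\tag{6.3}$$
*If $F$ is subadditive in $V$, then*
$$L_NF-LF\le C|V|(\Delta+1/N).\tag{6.4}$$
*The bound (6.3) also holds for $\Gamma_NF-\Gamma F$, with another function $\Delta$ satisfying (6.2). All constants depend on $F$ only through its modulus.*

*Proof.* We have
$$L_NF-LF=\frac{r_+}{2N}\sum_{i\ne j}[F(\omega+ij)-F(\omega)]-\rho\sum_i\mathbb EJ(\eta_i,\mathcal T).$$
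If $d(i,j)>2n+1$, the $n$-balls about $i$ and $j$ are disjoint and not adjacent. So Lemma 4.1 gives
$$|F(\omega+ij)-F(\omega)-J(\eta_i,\eta_j)|\le\min\big(\varepsilon_{d(i,j)},\ \varepsilon_{d(i,V)\wedge d(j,V)}\big).$$
Bound the minimum by the geometric mean. The sum over all pairs is then $O(|V|)$, and the terms $J(\eta_i,\eta_i)$ also sum to $O(|V|)$. Substituting the definition of $B$ and using the symmetry of $J$ gives (6.1).

The function $J(\eta^n,\cdot)-J(\eta^{n-1},\cdot)$ is bounded by $\varepsilon_n$. Truncating its argument at radius $l$ changes it by at most $\min(\varepsilon_n,\varepsilon_l)\le\sqrt{\varepsilon_n\varepsilon_l}$. It is therefore a sum over $l$ of functions of the $l$-ball, each bounded by $\varepsilon_n\varepsilon_l$ after renaming the sequence. One link affects the $l$-balls of at most $C^{l+1}$ slots, which gives the Lipschitz bound. Lemma 3.2 gives the bound on the mean.

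Lemma 3.1(b), with $\kappa=\pm N^{-1/2}$, now shows that
$$\mathbb E_\pi\exp\big(\sqrt N|\zeta_n(G,H)|/\varepsilon_n\big)\le C.$$
There are at most $\exp(C^{n+1})$ possible $n$-balls. Hence $\mathbb E_\pi\exp(\sqrt N\Delta_n/\varepsilon_n)\le\exp(C^{n+1})$, and so $\|\sqrt N\Delta_n\|_2\le C^{n+1}\varepsilon_n$, which is again rapid. This proves (6.2). The Lipschitz bound passes to maxima and sums.

Next, $|B(\eta_i,\eta_j)|\le\min(\varepsilon_{d(i,V)},\varepsilon_{d(j,V)})$, so $\sum_{i,j}|B|\le C|V|^2$. This gives (6.3), and $B\le0$ gives (6.4). For $\Gamma$, repeat the argument with $J^2$ in place of $J$. ∎

Two simpler facts about bounded time intervals will also be needed.

**Lemma 6.1.** *Fix $T$ and let $\psi$ be a 1-Lipschitz function of the configuration. Then $\omega\mapsto\mathbb E_\omega\psi(\omega_T)$ is $C_T$-Lipschitz. For $\varepsilon>0$, w.h.p. $|\psi(\omega_T)-\mathbb E_\omega\psi(\omega_T)|\le\varepsilon N$.*

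*Proof.* Run two neighbouring configurations with the same marks. Call an individual discrepant once its state, or the partner of one of its slots, has differed between them. New discrepant individuals arise only from link attempts or arrows involving a discrepant one, at a bounded rate per discrepant individual. Their expected number at time $s$ is thus at most $Ce^{Cs}$. This proves the first claim, for all times up to $T$. The second follows from (3.1), applied to $\mathbb E[\psi(\omega_T)\mid\omega_s]$. ∎

Let $I_k(t)$ be the number of infectious singles of capacity $k$ at time $t$.

**Lemma 6.2.** *Let $G_0\sim\pi$ and let $V_0$ be one uniformly chosen individual. For fixed $T$, the pair $(|V_T|,I_k(T))$ converges in law to the same pair for the limiting process on $\mathcal T_0$.*

*Proof.* Fix $n$. Record the $n$-ball about the initial individual, and label its members by their distance from it. Whenever an individual with label $l<n$ forms a link, record the $(n-l-1)$-ball that the new partner had just before. Label its members by $l+1$ plus their distance from that partner. Keep track of all slots of individuals with labels below $n$.

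In the limiting process, this record is a nonexplosive jump process on finite objects. In the finite model, while the record has bounded size, balls that overlap it arrive at rate $O(1/N)$. The rate at which a given ball arrives converges in $L^1$ to its limiting value, by Lemmas 3.1(b) and 3.2. The initial balls also converge in law. So the two records can be coupled to agree on $[0,T]$ with probability tending to 1.

Together with the marks, the record determines all infection paths with fewer than $n$ jumps. A path with $n$ jumps exists by time $T$ with probability at most $(D\lambda T)^n/n!$. Now let $n\to\infty$. ∎

## 7. Macroscopic behaviour

We first prove the upper bound, which contains Theorem 2.2(a).

**Proposition 7.1.** *For any $\lambda$ and $\varepsilon>0$ there are $T,\gamma>0$ such that, from any configuration, w.h.p. $|V_t|\le(\theta+\varepsilon)N$ for all $t\in[T,e^{\gamma N}]$.*

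*Proof.* Let $\Psi(G)$ be the mean of $|V_S|$ when the network starts at $G$ and everyone is infectious. By duality, $\pi\Psi/N$ is the probability that the infection from one uniform individual survives to time $S$. By Lemma 6.2, we can fix $S$ so that this is at most $\theta+\varepsilon/4$ for large $N$.

By Lemma 6.1, $\Psi$ is $C_S$-Lipschitz. So Lemma 3.1(d) gives $\Psi(G_{t-S})\le(\theta+\varepsilon/2)N$ w.h.p., once $t$ exceeds a constant. Now make everyone infectious at time $t-S$, and apply monotonicity, Lemma 6.1 and the grid argument. ∎

Suppose now that $R_0>1$, and take $f$ from Lemma 5.3. By (6.3), there are $\delta_0,b,c_1>0$ such that
$$L_Nf\ge c_1f\qquad\text{whenever }\Delta(G)\le\delta_0\text{ and }f\le bN.\tag{7.1}$$
By (6.2) and Lemma 3.1(d), there are $T_0,\gamma>0$ such that, from any network,
$$\text{w.h.p. }\Delta(G_t)\le\delta_0\text{ for all }t\in[T_0,e^{\gamma N}].\tag{7.2}$$

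**Lemma 7.1.** *If $R_0>1$, there is $\delta_1>0$ with the following property. For each $\varepsilon>0$ there are $T,\gamma>0$ such that, if $|V_0|\ge\varepsilon N$, then w.h.p. $|V_t|\ge\delta_1N$ for all $t\in[T,e^{\gamma N}]$.*

*Proof.* Each individual avoids recovery until $T_0$ with probability $e^{-T_0}$, independently. So w.h.p. $f(\omega_{T_0})\ge2\delta N$, for some $\delta=\delta(\varepsilon)\in(0,b/4)$.

Fix a small $\varepsilon'>0$. By (3.1), Doob's inequality and a union bound, w.h.p. the martingale part of $f$ moves by at most $\varepsilon'N(1+t-s)$ on every interval $[s,t]\subset[0,e^{\gamma N}]$. Take $\varepsilon'$ small compared with $\delta$. By (7.1) and (7.2), on any interval $[s,t]\subset[T_0,e^{\gamma N}]$ during which $\delta N\le f\le bN$,
$$f(\omega_t)-f(\omega_s)\ge\tfrac12c_1\delta N(t-s)-\tfrac14\delta N.$$
The jumps of $f$ are bounded. So $f$ does not fall to $\delta N$, it reaches $bN$ within a bounded time, and it then stays above $bN/2$. Since $f\le C|V|$, the claim follows. ∎

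The matching lower bound completes the proof of Theorem 2.2(c).

**Proposition 7.2.** *If $R_0>1$ and $\varepsilon>0$, there are $T,\gamma>0$ such that, if $|V_0|\ge\varepsilon N$, then w.h.p. $|V_t|\ge(\theta-\varepsilon)N$ for all $t\in[T,e^{\gamma N}]$.*

*Proof.* Each infectious individual is an infectious single one time unit later with probability at least $c$. By Lemmas 7.1 and 6.1, there is therefore $\delta>0$ with the following property. At each given time $s\le e^{\gamma N}$ beyond a constant, w.h.p. $I_k(s)\ge2\delta N$ for some $k$.

Let $\Psi_k(G)$ be the mean of $|V_S|$ when the network starts at $G$ and each single of capacity $k$ is infectious independently with probability $\delta$. Singles of equal capacity are interchangeable, and w.h.p. this rule infects at most $2\delta N$ of them. So by monotonicity,
$$\mathbb E[|V_{s+S}|\mid\omega_s]\ge\Psi_k(G_s)-o(1)\qquad\text{on }\{I_k(s)\ge2\delta N\}.$$
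By duality and Lemma 6.2,
$$\pi\Psi_k/N\to\mathbb E\big[1-(1-\delta)^{I_k(S)}\big],\tag{7.3}$$
where the right side refers to the limiting process on $\mathcal T_0$.

In that process, extinction has probability bounded below whenever $|V_t|$ is bounded. So $|V_t|\to\infty$ almost surely on survival. At time $S-1$, choose at least $|V_{S-1}|/(D+1)$ pairwise nonadjacent infectious individuals. Independently, each has probability at least $c$ of linking to a lone individual of capacity $k$, infecting it, and leaving it an infectious single at time $S$. Thus $I_k(S)\to\infty$ in probability on survival.

We can therefore fix $S$ so that the limit in (7.3) exceeds $\theta-\varepsilon/4$ for every $k$. The functions $\Psi_k$ are $C_S$-Lipschitz, so we conclude as in Proposition 7.1. ∎

## 8. Microscopic behaviour

### 8.1. Subcritical case: $R_0<1$

*Proof of Theorem 2.2(b).* Take $f$ from Lemma 5.3. By (6.4), there is $\delta_0>0$ such that $L_Nf\le-cf$ whenever $\Delta\le\delta_0$ and $N$ is large. Choose $T_0$ as in (7.2). After time $T_0$, and until $\Delta$ exceeds $\delta_0$, the process $e^{ct}f(\omega_t)$ is a supermartingale. Hence
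$$\mathbb P(V_{T_0+t}\ne\emptyset)\le CNe^{-ct}+e^{-\gamma N}$$
as long as $T_0+t\le e^{\gamma N}$. Take $t$ to be a large multiple of $\log N$. ∎

### 8.2. Supercritical case: $R_0>1$

*Proof of Theorem 2.2(d).* Take $f,b,\delta_0,T_0$ as in (7.1) and (7.2). Let $S$ be the first time from $T_0$ onward at which $f=0$, $f>bN$ or $\Delta>\delta_0$.

The jumps of $f$ are bounded and $\Gamma_Nf\le Cf$. Also, $f\ge c$ when $V\ne\emptyset$. By (7.1) and Taylor's formula, for small $\kappa,c_2>0$ and large $C_1$, both
$$e^{-\kappa f(\omega_t)}\qquad\text{and}\qquad\frac{e^{c_2t}}{f(\omega_t)+C_1}$$
are supermartingales on $[T_0,S]$.

The second gives $\mathbb P(S>T_0+t)\le CNe^{-c_2t}$. So with probability tending to 1, within time $O(\log N)$ the infection either dies or reaches $f>bN$. In the latter case, Theorem 2.2(c) applies from time $S$. This proves the dichotomy.

The infection survives to $T_0$ with probability at least $e^{-T_0}$. Given this, the first supermartingale shows that $f(\omega_S)=0$ with probability at most $e^{-\kappa c}<1$. This gives the lower bound.

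Finally, let $G_0\sim\pi$ and start from one uniform individual. By duality, $\mathbb P(V_t\ne\emptyset)$ is the expected infectious proportion at time $t$ when everyone starts infectious. At $t=C\log N$, this tends to $\theta$ by Theorem 2.2(c). ∎

### 8.3. Critical case

Let $\lambda=\lambda_c+aN^{-1/2}$ and $G_0\sim\pi$. In this subsection $L,\Gamma,P_t,h$ and $\nu$ are taken at $\lambda_c$, so $Lh=0$. The shift in $\lambda$ adds $O(|V|N^{-1/2})$ to the bounds of Proposition 6.1.

Let $U(\omega)$ be the sum, over links between an infectious and a healthy individual, of the increase in $h$ when the healthy one is infected. This function is admissible. Applying (6.1) to $h$ gives
$$L_Nh=aN^{-1/2}U+\sum_{n,H}A_{n,H}\,\zeta_n(G,H)+\frac{r_+}{2N}\sum_{i,j}B(\eta_i,\eta_j)+O(|V|/N).\tag{8.1}$$
Since $B\le0$, we have $L_Nh\le\Lambda'_t\,h$, where
$$\Lambda_t=C\int_0^t\big(\Delta(G_s)+N^{-1/2}\big)\,ds.$$
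By (6.2), $\mathbb E\Lambda_{t\sqrt N}\le Ct$. The process $e^{-\Lambda_t}h(\omega_t)$ is a supermartingale. So if $X_0^N$ is tight, then $\sup_{s\le t}X_s^N$ is tight for each $t$.

**Lemma 8.1.** *For $m,t>0$,*
$$\mathbb P(V_t\ne\emptyset,\ \Lambda_t\le m\mid\omega_0)\le Ce^m|V_0|/t.$$
*Moreover, $X_t^N$ is tight for each $t>0$, whatever the initial infectious set.*

*Proof.* By (5.2), each recovery lowers $h$ by at least $c$. We have $1-e^{-z}\le z$ for all $z$, and $1-e^{-z}\le z-z^2/2$ for $z\le0$. So for a positive, adapted and absolutely continuous process $\kappa_s$, the drift of $1-e^{-\kappa_sh}$ is at most
$$e^{-\kappa h}\,h\,\big(\kappa'+\Lambda'\kappa-c_0\kappa^2\big)$$
for some $c_0>0$. This vanishes for
$$\kappa_s=e^{-\Lambda_s}\Big(\kappa_0^{-1}-c_0\int_0^se^{-\Lambda_r}\,dr\Big)^{-1}.$$
Take $\kappa_0=e^m/(c_0t)$. On $\{\Lambda_t\le m\}$, $\kappa$ blows up by time $t$. If also $V_t\neq\emptyset$, then $1-e^{-\kappa h}$ tends to 1 at the time of blow-up. By Fatou's lemma, this event has probability at most $\kappa_0h(\omega_0)$, which is the first claim.

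Now start with everyone infectious. The variable $\Lambda_t$ is unchanged by time reversal on $[0,t]$, so duality gives $\mathbb E[|V_t|;\Lambda_t\le m]\le Ce^mN/t$. Replace $t$ by $t\sqrt N$ and use the tightness of $\Lambda_{t\sqrt N}$. Other initial sets follow by monotonicity. ∎

The next lemma shows that all local statistics of the infection are determined by $h$.

**Lemma 8.2.** *Suppose $X_0^N$ is tight. For admissible $F$ and $t>0$,*
$$N^{-1/2}F(\omega_{t\sqrt N})-\nu(F)X_t^N\to0\quad\text{in probability}.$$

*Proof.* We may assume that $F$ has finite range. We may also stop the process when $|V|$ exceeds a large multiple of $\sqrt N$. Fix $S$ and put $t_0=t\sqrt N-S$.

For $s\in[0,S]$, the process $P_{S-s}F(\omega_{t_0+s})$ has drift $(L_N-L)P_{S-s}F$. By Lemma 4.2, (6.2) and (6.3), this drift is bounded in $L^1$, uniformly in $s$ and $N$. The martingale part has variance $O(\sqrt N)$. The same bounds hold for $h(\omega_{t_0+s})$. Therefore
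$$(F-\nu(F)h)(\omega_{t\sqrt N})=(P_SF-\nu(F)h)(\omega_{t_0})+O_{\mathbb P}(N^{1/4}).$$
Divide by $\sqrt N$, let $N\to\infty$, and then let $S\to\infty$ using Lemma 5.4. ∎

*Proof of Theorem 2.3.* First suppose that $X_0^N$ converges in law to a finite random variable. Stop $X^N$ when it exceeds a fixed level. This level can be sent to infinity at the end, since $\sup_{s\le t}X_s^N$ is tight.

On the new time scale, $X^N$ has drift $L_Nh$, quadratic variation rate $N^{-1/2}\Gamma_Nh$, and jumps of size $O(N^{-1/2})$. By (6.2) and (6.3), the drift is bounded in $L^2$, and the variation rate is bounded. So the stopped processes are tight, with continuous limits. By bounded convergence, the error in Lemma 8.2 tends to 0 in $L^2(dt\otimes d\mathbb P)$ on bounded time intervals, up to the stopping time. We use this to identify each term.

*Variance and linear drift.* By Proposition 6.1, the variation rate can be replaced by $\sigma^2X^N$, where $\sigma^2=\nu(\Gamma h)$. The first term of (8.1) can be replaced by $a\alpha X^N$, where $\alpha=\nu(U)$. Both constants are positive, by (5.2) and Lemma 5.4.

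*Fluctuations of the network.* By (6.2), the terms of (8.1) with $n>n_0$ have $L^1$ norm at most $C\sum_{n>n_0}(D+1)^{n+1}\varepsilon_n$. This is small for large $n_0$.

For fixed $n$ and $H$, put $z^N_t=\sqrt N\zeta_n(G_{t\sqrt N},H)$. By Proposition 6.1 and Lemma 3.1(c), this stationary process has mean $O(N^{-1/2})$ and covariance $O(e^{-c\sqrt N|t-s|})$. So it is bounded in $L^2$, and $\int_0^tz_s^N\,ds\to0$ in probability, locally uniformly in $t$.

By Cauchy–Schwarz, the integral of $A_{n,H}\zeta_n$ differs by $o_{\mathbb P}(1)$ from $\nu(A_{n,H})\int X^N_sz^N_s\,ds$. Approximating $X^N$ by step functions shows that this tends to 0. So the second term of (8.1) does not contribute to the limit.

*Collisions.* Truncating both arguments at radius $n$ changes $B(\eta_i,\eta_j)$ by at most $\min(\varepsilon_n,\varepsilon_{d(i,V)},\varepsilon_{d(j,V)})$. Bounding the minimum by the geometric mean gives
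$$\sum_{i,j}B(\eta_i,\eta_j)=\sum_{H,H'}A_{n,H}A_{n,H'}B(H,H')+O(\varepsilon_n|V|^2).\tag{8.2}$$
Up to an error $O(\varepsilon_n)$, the third term of (8.1) can therefore be replaced by $-\beta_n(X^N)^2$, where
$$\beta_n=-\frac{r_+}2\sum_{H,H'}\nu(A_{n,H})\,\nu(A_{n,H'})\,B(H,H').$$

The estimate (8.2) also holds when $i$ and $j$ range over two different configurations, with error $O(\varepsilon_n|V||V'|)$. Apply it to two independent limiting processes at a time tending to infinity. Lemma 5.4 then shows that $(\beta_n)$ is Cauchy. Call its limit $\beta$.

Every term of $\beta_n$ is nonnegative. Let $H=H'$ be an infectious single of a fixed capacity. Then $B(H,H)<0$, because with positive probability the same individual is retired through paths from both partners. Also, $\nu(A_{n,H})$ is positive and is the same for all $n\ge1$. Hence $\beta>0$.

Every limit point of $X^N$ thus solves the martingale problem for (2.2), which is well posed by the Yamada–Watanabe theorem. This gives convergence in law; see [4, Theorem 7.4.1]. Lemma 8.2 with $F=|V|$ gives the statement about $|V|$.

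*Extinction time.* Clearly $\liminf\mathbb P(\tau_N>t\sqrt N)\ge\mathbb P(X_t>0)$. In the other direction, apply Lemma 8.1 from time $t\sqrt N$, with $m=1$. For $\varepsilon,\delta>0$ this gives
$$\limsup_N\mathbb P\big(\tau_N>(t+\varepsilon)\sqrt N\big)\le\mathbb P(X_t\ge\delta)+C\varepsilon+C\delta/\varepsilon.$$
Let $\delta\downarrow0$ and then $\varepsilon\downarrow0$. Since 0 is absorbing for $X$, the extinction times converge in law.

*Starting from infinity.* Let $X^x$ solve (2.2) from $x$, so that $X_t^x$ increases in law to $X_t^\infty$. Suppose $X_0^N\to\infty$. By Lemma 8.1, $X_t^N$ is tight for each $t>0$.

For finite $x$, by (5.2) we can choose a subset of $V_0$ on which $h=x\sqrt N+O(1)$, with probability tending to 1. By monotonicity, every limit point of $X_t^N$ stochastically dominates $X_t^x$, and hence $X_t^\infty$.

On the other hand, for $0<s<t$, apply the finite case from time $s\sqrt N$, along a subsequence on which $X_s^N$ converges. It shows that every limit point of $X_t^N$ is dominated by $X^\infty_{t-s}$. Letting $s\downarrow0$ gives $X_t^N\to X_t^\infty$ in law. The finite case, applied from each time $s>0$, now gives all the remaining assertions. ∎
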